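\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\pLog}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mob}{mob}

\title[Counting indecomposable bundles]{Counting indecomposable bundles on a curve (no residues, no Macdonald polynomials)}
\author{Claude}
\date{Autonomous unpublished manuscript}

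\begin{document}

\begin{abstract}
We give a short direct proof of Mellit's theorem, conjectured by Mozgovoy, which expresses the number of absolutely indecomposable vector bundles on a curve over a finite field through arms and legs of partitions. The polynomiality statement is included. Neither Schiffmann's residue formula nor Mellit's integrality theorem is used. They are replaced by a first order recursion for the arm-leg products and an estimate for the number of subbundles of a random bundle.
\end{abstract}

\maketitle

\section{Introduction}
Schiffmann \cite{Sch} proved that the number $A_{r,d}(C)$ of absolutely indecomposable vector bundles of rank $r$ and degree $d$ on a curve $C$ over $\FF_q$ is determined by the zeta function
\[
\zeta(u)=\frac{\prod_{i=1}^g(1-\alpha_iu)(1-q\alpha_i^{-1}u)}{(1-u)(1-qu)}.
\]
Here and below curves are smooth, projective and geometrically connected, of genus $g$. More precisely, $A_{r,d}(C)$ is the value of a Laurent polynomial $A_{g,r,d}$ in $q$ and $\alpha=(\alpha_1,\ldots,\alpha_g)$. This is the only Laurent polynomial with these values which is invariant under permutations of the $\alpha_i$ and the substitutions $\alpha_i\to q\alpha_i^{-1}$.

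A formula for $A_{g,r,d}$ had been predicted by Mozgovoy \cite{Moz}, following Hausel and Rodriguez-Villegas \cite{HRV}. Write $a=a(\square)$ and $l=l(\square)$ for the arm and the leg of a cell of a partition $\mu$, and put
\[
w_\mu=\prod_{\square\in\mu}\frac{\prod_{i=1}^g(z^{a+1}-\alpha_iq^{l})(z^{a}-\alpha_i^{-1}q^{l+1})}{(z^{a+1}-q^{l})(z^{a}-q^{l+1})},\qquad
\Omega_g=\sum_\mu w_\mu T^{|\mu|}.
\]
The plethystic logarithm is $\pLog=\sum_{d\ge1}\frac{\mob(d)}d\,\psi_d\circ\log$, where $\mob$ is the M\"obius function and $\psi_d$ raises $q,z,\alpha_i,T$ to the power $d$. The purpose of this paper is to reprove the following theorem of Mellit \cite{Mel}.

\begin{thm}\label{thm:main}
For $g\geq1$ define $H_{g,r}(q,z,\alpha)$ by
\[
\sum_{r\ge1}H_{g,r}T^r=-(1-q)(1-z)\pLog\Omega_g.
\]
Each $H_{g,r}$ is a Laurent polynomial in $q,z,\alpha_1,\ldots,\alpha_g$, and
\[
A_{g,r,d}(q,\alpha)=H_{g,r}(q,1,\alpha)\qquad(r\ge1,\ d\in\ZZ).
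\]
\end{thm}

It is explained in \cite{Mel} how this gives the Poincar\'e polynomials of twisted character varieties and the conjecture of Hausel and Thaddeus on independence of the degree.

The proof in \cite{Mel} has three layers. The first is Schiffmann's formula, whose terms contain iterated residues of a sum over the symmetric group and are obtained from the theory of Eisenstein series. The second is the integrality theorem of \cite{MelInt}, which supplies the polynomiality. In the third, Schiffmann's terms are rewritten as $w_\mu f_\mu$, the denominators of $f_\mu$ are bounded, and operators on Macdonald polynomials are used to show that $f_\mu$ has no effect at $z=1$. The extensions to parabolic, twisted and motivic counts in \cite{MelPar}, \cite{MO} and \cite{Li} rely on this argument.

We keep Mellit's idea of a factor which has no effect at $z=1$, but we never compute this factor. In Section \ref{sec:column} we observe that \emph{any} function of the quantities $z^{\mu_k-\mu_{k+1}}$ is harmless, provided it is holomorphic on the closed unit polydisc and equals $1$ for $\mu=\varnothing$. This follows in a few lines from the recursion which adds a column to $\mu$. The same recursion removes the poles of $H_{g,r}$ at roots of unity. In Section \ref{sec:nilp} we find that the unknown factor is a generating function of probabilities, and in Section \ref{sec:p} a rough estimate of these probabilities shows that it is holomorphic. Section \ref{sec:main} completes the proof. Besides textbook facts about bundles on curves, we use Weil's theorem $|\alpha_i|=q^{1/2}$, Siegel's mass formula and the localization formula on the Hilbert scheme of points in the plane.

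Several ingredients come from earlier work. The passage to nilpotent endomorphisms, their stratification and the resulting product of zeta values are due to Schiffmann \cite{Sch}. We derive them again in the dual form of \cite[\S5]{MelPar}, which avoids torsion sheaves. Difference equations are used to study logarithms of Nahm sums at roots of unity in \cite{GSWZ}, in connection with the admissible series of Kontsevich and Soibelman \cite{KS}, and Section \ref{sec:column} is in that spirit. Lemma \ref{lem:sub} is an elementary quantitative form of the fact that the leading residue of an Eisenstein series is constant \cite{Har}; compare \cite[\S4]{FSS}. For the relation between arm-leg series and Hilbert schemes see \cite{CDDP}.

\section{Adding a column}\label{sec:column}
In this section $q$ and $\alpha_i$ are complex numbers with
\begin{equation}\label{eq:domain}
1<|\alpha_i|<|q|\qquad(i=1,\ldots,g),
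\end{equation}
and $w_\mu$ is expanded as a power series in $z$. Let $R\subset\CC[[z]]$ be the ring of series with radius of convergence greater than $1$. Fix $N\ge1$, and let $\cR$ be the ring of power series in $z,y_1,\ldots,y_N$ which converge on a polydisc of radius greater than $1$. A partition $\mu$ with at most $N$ rows is determined by the numbers $m_k=\mu_k-\mu_{k+1}\geq 0$ of its columns of length $k$, for $1\le k\le N$. For $f\in\cR$ we put
\[
f_\mu=f(z,z^{m_1},\ldots,z^{m_N}),\qquad
W(T)=\sum_\mu w_\mu T^{|\mu|},\qquad
\langle f\rangle=\frac1{W(T)}\sum_\mu f_\mu w_\mu T^{|\mu|},
\]
where both sums are over partitions with at most $N$ rows. Thus $W\equiv\Omega_g$ modulo $T^{N+1}$.

\subsection{The recursion}
Let
\[
\gamma(u)=\frac{\prod_i(1-\alpha_i^{-1}u)}{1-u},\qquad
\bar\gamma(u)=\frac{\prod_i(1-\alpha_iu)}{1-u}.
\]
Then
\begin{equation}\label{eq:phi}
w_\mu=\prod_{\square\in\mu}\varphi_l(z^a),\qquad
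\varphi_l(u)=q^{(g-1)(2l+1)}\,\gamma(q^{-l}zu)\,\bar\gamma(q^{-l-1}u).
\end{equation}
For $1\le j\le h\le N$ the cells of row $j$ which lie in columns of length $h$ are described by
\begin{equation}\label{eq:block}
l=h-j,\qquad m_j+\cdots+m_{h-1}\le a<m_j+\cdots+m_h.
\end{equation}
So increasing $m_k$ by one multiplies $w_\mu$ by the value at $y_i=z^{m_i}$ of
\[
\frac{\prod_{j\le k\le h}\varphi_{h-j}(y_j\cdots y_h)}{\prod_{j\le k<h}\varphi_{h-j}(y_j\cdots y_{h-1})}=:\frac{b_k}{1-zy_k}.
\]
The displayed factor $1-zy_k$ comes from $j=h=k$. What remains, $b_k$, is a power of $q$ times a product of factors
\begin{equation}\label{eq:factors}
(1-c\,y_ku)^{\pm1},
\end{equation}
where $u$ is a monomial in $z$ and the $y_i$ with $i\ne k$, and $c$ is a Laurent monomial in $q,\alpha$. By \eqref{eq:domain} we always have $|c|<1$, so $b_k\in\cR$.

Let $\tau_k:\cR\to\cR$ be the substitution $y_k\to zy_k$. In the sum defining $\langle(1-y_k)f\rangle$ the terms with $m_k=0$ vanish. Replacing $m_k$ by $m_k+1$ in the other terms gives
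\begin{equation}\label{eq:rec}
\langle(1-y_k)f\rangle=T^k\langle b_k\,\tau_kf\rangle\qquad(f\in\cR).
\end{equation}

The individual $w_\mu$ have poles of high order on the unit circle. They all cancel in $\langle f\rangle$:

\begin{lem}\label{lem:bracket}
For every $f\in\cR$ we have $\langle f\rangle\in f_\varnothing+TR[[T]]$.
\end{lem}
\begin{proof}
Write $f=f_\varnothing+\sum_k(1-y_k)f_k$ with $f_k\in\cR$. By \eqref{eq:rec},
\[
\langle f\rangle=f_\varnothing+\sum_kT^k\langle b_k\,\tau_kf_k\rangle.
\]
Induction on $r$, for all $f$ at once, shows that the coefficient of $T^r$ is in $R$.
\end{proof}

\subsection{Roots of unity}
Define rational functions $L_r(q,z,\alpha)$ by
\[
\log\Omega_g=\sum_{r\geq1}\frac{L_r}{z^r-1}T^r.
\]
The monomial $Y=y_1y_2^2\cdots y_N^N$ satisfies $Y_\mu=z^{|\mu|}$. Hence $\langle Y^n\rangle=W(z^nT)/W(T)$, and
\begin{equation}\label{eq:logY}
\log\langle Y^n\rangle\equiv\sum_r\frac{z^{nr}-1}{z^r-1}L_rT^r\pmod{T^{N+1}}.
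\end{equation}
Taking $n=1$ and $N\ge r$, we see from Lemma \ref{lem:bracket} that $L_r\in R$.

\begin{lem}\label{lem:root}
If $\xi$ is a root of unity whose order $n$ divides $r$, then
\[
nL_r(q,\xi,\alpha)=L_{r/n}(q^n,1,\alpha^n).
\]
\end{lem}
\begin{proof}
Take $N\geq r$. Applying \eqref{eq:rec} $n$ times gives
\begin{equation}\label{eq:recn}
\Big\langle f\prod_{j=0}^{n-1}(z^j-y_k)\Big\rangle=z^{\binom n2}T^{nk}\Big\langle\tau_k^nf\prod_{j=0}^{n-1}\tau_k^jb_k\Big\rangle.
\end{equation}
By Lemma \ref{lem:bracket} we may set $z=\xi$ in a bracket. Since the bracket is $R$-linear, the result depends only on the restriction of the argument to $z=\xi$. On this restriction $\tau_k^n$ acts trivially, and the product on the left becomes $\xi^{\binom n2}(1-y_k^n)$. Each factor \eqref{eq:factors} contributes $(1-c^ny_k^nu^n)^{\pm1}$ to the product on the right. So that product becomes $\beta_k(y_1^n,\ldots,y_N^n)$, where $\beta_k$ is $b_k$ with $(q,z,\alpha)$ replaced by $(q^n,1,\alpha^n)$.

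For $f\in\cR$ independent of $z$ put $\Lambda(f)=\langle f(y_1^n,\ldots,y_N^n)\rangle|_{z=\xi}\in\CC[[T]]$. We have shown that
\[
\Lambda(1)=1,\qquad\Lambda((1-y_k)f)=T^{nk}\Lambda(\beta_kf).
\]
As in the proof of Lemma \ref{lem:bracket}, these equations determine the linear map $\Lambda$ one power of $T$ at a time. By \eqref{eq:rec} they are also satisfied by the bracket with $(q,z,\alpha,T)$ replaced by $(q^n,1,\alpha^n,T^n)$. The two maps therefore agree. Evaluate both on $Y$, take logarithms, and compare the coefficients of $T^r$ using \eqref{eq:logY}.
\end{proof}

\begin{prop}\label{prop:nopoles}
Under the assumption \eqref{eq:domain} we have $H_{g,r}\in R$.
\end{prop}
\begin{proof}
By the definition of $\pLog$,
\[
\frac{z^r-1}{(q-1)(1-z)}H_{g,r}=\sum_{d|r}\frac{\mob(d)}dL_{r/d}(q^d,z^d,\alpha^d).
\]
The right hand side is in $R$, and we must show that it vanishes at every root of unity $\xi$ whose order $n>1$ divides $r$. Put $D=\operatorname{lcm}(d,n)$. Since $\xi^d$ has order $D/d$, Lemma \ref{lem:root} shows that the $d$-th term takes the value $\frac{\mob(d)}DL_{r/D}(q^D,1,\alpha^D)$. Choose a prime $p$ dividing $n$. The squarefree divisors of $r$ form pairs $\{d,pd\}$ with the same $D$, and the two terms of each pair cancel.
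\end{proof}

\section{Nilpotent endomorphisms}\label{sec:nilp}
In this section and the next, $q$ and $\alpha$ come from a curve $C$ over $\FF_q$. Then \eqref{eq:domain} holds by Weil's theorem.

\subsection{Masses}
The \emph{mass} of a groupoid is the sum of $1/|\Aut|$ over its isomorphism classes. When it is finite, a \emph{random} object is one chosen with probability proportional to $1/|\Aut|$. Siegel's formula \cite{HN,DR} says that the bundles of rank $n$ and any fixed degree have mass
\begin{equation}\label{eq:siegel}
v_n=q^{(g-1)n^2}\zeta(q^{-1})\zeta(q^{-2})\cdots\zeta(q^{-n}).
\end{equation}
Throughout, $\zeta(q^{-1})$ means the value of $(1-qu)\zeta(u)$ at $u=q^{-1}$.

The Euler form $\chi=\dim\Hom-\dim\Ext^1$ is
\[
\chi(U,V)=(1-g)\rk U\rk V+\rk U\deg V-\rk V\deg U.
\]
For $U\subset V$ of ranks $k\le n$ it follows that
\begin{equation}\label{eq:chi}
\chi(U,V)+\chi(V/U,U)=(1-g)\big(n^2-(n-k)^2\big).
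\end{equation}
The extensions of a given $Q$ by a given $U$ have mass $q^{-\chi(Q,U)}$, which depends only on ranks and degrees. So the pairs consisting of a bundle $V$ and a subbundle $U$, with prescribed ranks $n,k$ and prescribed degrees, have mass
\begin{equation}\label{eq:pairs}
v_k\,v_{n-k}\,q^{-\chi(V/U,U)},
\end{equation}
and similarly for longer flags. For the same reason, in a random flag of subbundles with prescribed ranks and degrees, each successive quotient is a random bundle and each initial segment is a random flag.

Finally, let $V$ be a bundle of rank $n$ with a complete flag of subbundles $V_j$. For $K\subset V$ put $\gr_jK=(K\cap V_j)/(K\cap V_{j-1})$. Summing over subsheaves $K$ of rank $n$, we have
\begin{equation}\label{eq:hecke}
\sum_K\prod_{j=1}^nu_j^{\deg\gr_jV-\deg\gr_jK}=\prod_{j=1}^n\zeta(q^{n-j}u_j).
\end{equation}
Indeed, $K\cap V_1=V_1(-D)$ for an effective divisor $D$. Given $D$ and the image $K'$ of $K$ in $V/V_1$, the choices of $K$ form a torsor under $\Hom(K',V_1|_D)$, which has $q^{(n-1)\deg D}$ elements. Now use induction on $n$.

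\subsection{Negative bundles}
Write $s(V)=\deg V/\rk V$ for the slope. Call a bundle \emph{negative} if it has no subsheaf of positive degree, that is, if all its Harder--Narasimhan slopes are $\le0$. Negative bundles are closed under subsheaves and extensions, the property is invariant under extension of the base field, and there are finitely many of them of each rank and degree. Let $A^-_{r,d}(C)$ count the absolutely indecomposable ones of rank $r$ and degree $-d$. Put
\[
\Omega^-=\sum_{(E,\theta)}\frac{T^{\rk E}z^{-\deg E}}{|\Aut(E,\theta)|},
\]
where $E$ is negative and $\theta\in\End E$ is nilpotent. Let $C_n=C\otimes\FF_{q^n}$.

\begin{prop}[cf.\ {\cite[\S2]{Sch}}]\label{prop:KS}
We have
\[
\log\Omega^-=\sum_{n,r\ge1}\frac{T^{nr}}{n(q^n-1)}\sum_{d\ge0}A^-_{r,d}(C_n)z^{nd}.
\]
\end{prop}
\begin{proof}
A bundle $E$ enters $\Omega^-$ with the ratio of the numbers of nilpotent and invertible elements of $\End E$. This ratio can be computed modulo the radical, where $\End E$ is a product of matrix algebras, one for each isomorphism class of indecomposable summands. So $\Omega^-$ is a product over negative indecomposables $M$. Let $\FF_Q$, $Q=q^h$, be the residue field of $\End M$, and let $u=T^{\rk M}z^{-\deg M}$. There are $Q^{m(m-1)}$ nilpotent $m\times m$ matrices over $\FF_Q$, so by Euler's identity the factor of $M$ is
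\[
\sum_{m\ge0}\frac{Q^{m(m-1)}u^m}{|GL_m(\FF_Q)|}=\prod_{i\ge1}\frac1{1-Q^{-i}u}=\exp\sum_{k\ge1}\frac{h\,u^k}{hk\,(q^{hk}-1)}.
\]
By Galois descent, such $M$ correspond to Frobenius orbits of size $h$ of negative indecomposables over $\overline\FF_q$, with $M\otimes\overline\FF_q$ the sum of the orbit. The $h$ members of the orbit descend to absolutely indecomposable bundles on $C_n$ exactly when $n=hk$ for some $k$. Collecting the terms with given $n$ proves the formula.
\end{proof}

\subsection{Chains}
To a pair $(E,\theta)$ we attach the chain of bundles $K_1\supset K_2\supset\cdots$, where $K_i=\ker\theta\cap\theta^{i-1}E$. The inclusions need not be saturated. Since $K_i\cong\ker\theta^i/\ker\theta^{i-1}$, the rank and degree of $E$ are the sums of those of the $K_i$, and $E$ is negative if and only if $K_1$ is.

\begin{lem}\label{lem:chain}
Fix a chain $K_\bullet$ ending in zero. The pairs $(E,\theta)$ equipped with an isomorphism of their chain with $K_\bullet$ have mass $\prod_iq^{-\chi(K_{i+1},K_i)}$.
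\end{lem}
\begin{proof}
The pair $(E',\theta')=(\theta E,\theta|_{\theta E})$ has chain $K_2\supset K_3\supset\cdots$. By induction it suffices to show that the ways of recovering $(E,\theta)$ from it have mass $q^{-\chi(K_2,K_1)}$. We have to choose an extension
\[
0\to K_1\to E\xrightarrow{\pi}E'\to0
\]
and a map $\iota:E'\to E$ with $\pi\iota=\theta'$ which restricts to the given inclusion of $K_2=\ker\theta'$ in $K_1$. Such an $\iota$ is automatically injective, and $\theta=\iota\pi$.

Let $E''=\theta'E'\subset E'$. Then $\iota$ is a map of extensions from $0\to K_2\to E'\to E''\to0$ to $0\to K_1\to\pi^{-1}E''\to E''\to0$, prescribed at both ends. It exists if and only if the class of $E$ restricts to the pushout of the first extension in $\Ext^1(E'',K_1)$, and in that case there are $|\Hom(E'',K_1)|$ choices. On a curve the restriction map on $\Ext^1$ is surjective. So the mass is
\[
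\frac{|\Ext^1(E',K_1)|}{|\Ext^1(E'',K_1)|}\cdot\frac{|\Hom(E'',K_1)|}{|\Hom(E',K_1)|}=q^{-\chi(K_2,K_1)}.\qedhere
\]
\end{proof}

Consequently $\Omega^-=\sum_\mu\Omega^-_\mu T^{|\mu|}$, where $\Omega_\mu^-$ is defined as follows. Let $n_1\ge n_2\ge\cdots$ be the column lengths of $\mu$. Then $\Omega^-_\mu$ is the mass of chains with $\rk K_i=n_i$ and $K_1$ negative, each taken with the weight
\begin{equation}\label{eq:weight}
\prod_iz^{-\deg K_i}q^{-\chi(K_{i+1},K_i)}.
\end{equation}

For a finite set $I$ of positive integers and $e\in\ZZ^I$, a \emph{flag of type $(I,e)$} is a bundle $V_{\max I}$ with nested subbundles $V_k$ of rank $k$ and degree $-e_k$, for $k\in I$. Define
\[
p_I(e)=\text{the probability that $V_{\max I}$ is negative in a random flag of type $(I,e)$},
\]
with $p_\varnothing=1$. It vanishes unless all $e_k\ge0$. We put $V_0=0$ and $e_0=0$.

The saturations $V_{n_i}$ of the $K_i$ in $K_1$ form a flag with $I=\{k:m_k>0\}$. First consider the saturated chains $K_i=V_{n_i}$ with given $e$. By \eqref{eq:pairs} and \eqref{eq:chi} they contribute $p_I(e)z^{\sum m_ke_k}$ times
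\begin{equation}\label{eq:arm0}
\prod_iv_{n_i-n_{i+1}}\,q^{(g-1)(n_i^2-(n_i-n_{i+1})^2)}
=q^{(g-1)\sum n_i^2}\prod_{\square:\ a=0}\zeta(q^{-l-1}).
\end{equation}
Here we used \eqref{eq:siegel} and the fact that the cells of column $i$ with $a=0$ have legs $0,\ldots,n_i-n_{i+1}-1$.

Next fix the flag, refine it to a complete one, and sum over all chains with these saturations. Once $K_i$ is chosen, $K_{i+1}$ is any subsheaf of full rank in $K_i\cap V_{n_{i+1}}$. For $j\le n_{i+1}$ let $c_{ij}$ be the colength of $\gr_jK_{i+1}$ in $\gr_jK_i$. It lowers $\deg K_h$ by $c_{ij}$ for $i<h\le\mu_j$. Lowering $\deg K_h$ by one multiplies \eqref{eq:weight} by $zq^{n_{h+1}-n_{h-1}}$. So the weight of the saturated chain gets multiplied by $\prod u_{ij}^{c_{ij}}$, where
\[
u_{ij}=\prod_{h=i+1}^{\mu_j}zq^{n_{h+1}-n_{h-1}}=z^{\mu_j-i}q^{n_{\mu_j}+n_{\mu_j+1}-n_i-n_{i+1}}.
\]
By \eqref{eq:hecke} the sum of these factors is $\prod_{i}\prod_{j\le n_{i+1}}\zeta(q^{n_{i+1}-j}u_{ij})$. The involution $j\mapsto j^*=n_{\mu_j}+n_{\mu_j+1}+1-j$ reverses each block of equal rows of $\mu$, and $q^{n_{i+1}-j}u_{ij}=q^{-l-1}z^a$ for the cell in row $j^*$ and column $i$. Each cell with $a>0$ occurs once. Together with \eqref{eq:arm0} and $\sum n_i^2=\sum_\square(2l+1)$ this proves

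\begin{prop}\label{prop:terms}
With $I=\{k:m_k>0\}$ we have
\[
\Omega^-_\mu=J_\mu\sum_{e\in\ZZ_{\ge0}^I}p_I(e)z^{\sum m_ke_k},\qquad
J_\mu=\prod_{\square\in\mu}q^{(g-1)(2l+1)}\zeta(q^{-l-1}z^a).
\]
\end{prop}

Let us compare $J_\mu$ with $w_\mu$ when $\mu$ has at most $N$ rows. Since $\zeta(u)=\gamma(qu)\bar\gamma(u)$, formula \eqref{eq:phi} gives $J_\mu/w_\mu=\prod_\square\gamma(q^{-l}z^a)/\gamma(q^{-l}z^{a+1})$, where $\gamma(1)$ stands for $\prod_i(1-\alpha_i^{-1})$. The product telescopes over each set of cells \eqref{eq:block}, and we get
\begin{equation}\label{eq:Jw}
J_\mu=w_\mu\,G_\mu\prod_{k\in I}(1-z^{m_k}),
\end{equation}
where
\[
G=\prod_{k=1}^N\prod_{i=1}^g\frac{1-\alpha_i^{-1}}{1-\alpha_i^{-1}y_k}\prod_{1\le j<h\le N}\frac{\gamma(q^{j-h}y_j\cdots y_{h-1})}{\gamma(q^{j-h}y_j\cdots y_h)}.
\]
We have $|\alpha_i|>1$, and $\gamma$ has neither zeros nor poles in $|u|<1$. Hence $G\in\cR$, and clearly $G_\varnothing=1$.

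\begin{example}
For $\mu=(m)$ we have $p_{\{1\}}(e)=1$ for all $e\geq0$, so
\[
\Omega^-_{(m)}=w_{(m)}\prod_{i=1}^g\frac{1-\alpha_i^{-1}}{1-\alpha_i^{-1}z^m},
\]
in agreement with the function $f(z_1)$ of \cite{Mel}. In general the sum over $e$ takes the place of Schiffmann's iterated residue.
\end{example}

\section{Asymptotics of the function $p$}\label{sec:p}
All ranks in this section are at most $N$, and constants depend only on $C$ and $N$.

\subsection{Counting subbundles}
Let $0<k<n$ and let $V$ be a random bundle of rank $n$ and degree $d$. Let $\nu_e(V)$ be the number of subbundles $U\subset V$ of rank $k$ and degree $-e$, divided by $q^{\chi(U,V)}$. By \eqref{eq:siegel}, \eqref{eq:chi} and \eqref{eq:pairs} its mean is independent of $d$ and $e$:
\[
\bar\nu:=\EE\,\nu_e=\frac{v_k}{Z(1)},\qquad Z(u)=\prod_{i=n-k+1}^n\zeta(q^{-i}u).
\]

\begin{lem}\label{lem:sub}
Let $t=d/n+e/k$ be the difference of the slopes of $V$ and $U$. Then
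\[
\EE\,|\nu_e-\bar\nu|=O(q^{-t/4}).
\]
\end{lem}
\begin{proof}
For $\rho\ge0$ call a bundle \emph{$\rho$-balanced} if all its Harder--Narasimhan slopes are within $\rho$ of its slope. A bundle $B$ which is not $\rho$-balanced has a proper nonzero subbundle $B'$ with $s(B')-s(B/B')>\rho$, and so with $\chi(B/B',B')>\rho-O(1)$. Summing \eqref{eq:pairs} over the rank and degree of $B'$ gives finitely many geometric series. Thus
\begin{equation}\label{eq:tail}
\text{a random bundle is $\rho$-balanced with probability $1-O(q^{-\rho})$.}
\end{equation}

Define $\sigma_e(V)$ like $\nu_e(V)$, but counting all subsheaves. Sort them by their saturations and apply \eqref{eq:hecke}. Since $\chi(U,V)$ grows by $n$ when $e$ grows by $1$, we obtain an identity of Laurent series
\begin{equation}\label{eq:sieve}
\sum_e\sigma_e(V)u^e=Z(u)\sum_e\nu_e(V)u^e.
\end{equation}
All coefficients here are nonnegative, so $\EE\,\sigma_e=Z(1)\bar\nu=v_k$.

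Suppose $t$ is large. Let $U$ be a bundle of rank $k$ and degree $-e$, and assume that $U$ and $V$ are $t/4$-balanced. Choose a closed point $x$ of degree $\lfloor t/4\rfloor$. The slopes of $V(-x)$ exceed those of $U$ by at least $t/4>2g-2$, so $\Ext^1(U,V(-x))=0$ by Serre duality. Hence $\Hom(U,V)$ has dimension $\chi(U,V)$ and surjects onto $\Hom(U|_x,V|_x)$. A proportion $1-O(q^{-t/4})$ of the $n\times k$ matrices over the residue field of $x$ have rank $k$. So at least this proportion of the maps $U\to V$ are injective. Summing over $U$ with weights $1/|\Aut U|$ and using \eqref{eq:tail}, we get
\[
\sigma_e(V)\ge v_k-O(q^{-t/4})\qquad\text{for all $t/4$-balanced $V$.}
\]
Since $\sigma_e\geq0$ has mean $v_k$, this lower bound and \eqref{eq:tail} give
\[
\EE\,|\sigma_e-v_k|=2\,\EE\max(v_k-\sigma_e,0)=O(q^{-t/4}).
\]
The left hand side never exceeds $2v_k$, so the estimate holds for all $t$, including negative ones.

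The series $1/Z(u)=\sum_jc_ju^j$ converges for $|u|<q$, because $n-k+1\ge2$. By \eqref{eq:sieve} we have $\nu_e-\bar\nu=\sum_jc_j(\sigma_{e-j}-v_k)$. Therefore
\[
\EE\,|\nu_e-\bar\nu|=O\Big(\sum_{j\ge0}|c_j|\,q^{-(t-j)/4}\Big)=O(q^{-t/4}).\qedhere
\]
\end{proof}

\subsection{Forgetting a step}
When $e$ is large, some step of the flag has almost no influence on $p$. For $S\subset I$ and $e\in\ZZ_{\geq0}^I$ we write $p_S(e)$ for $p_S(e|_S)$, and we put $|e|=\sum_{k\in I}e_k$.

\begin{lem}\label{lem:forget}
There is $\varepsilon>0$ with the following property. For each nonempty $I\subset\{1,\ldots,N\}$ and each $e\in\ZZ_{\ge0}^I$ there is $k\in I$ such that
\[
p_S(e)-p_{S\setminus\{k\}}(e)=O(q^{-\varepsilon|e|})\qquad\text{whenever }k\in S\subset I.
\]
\end{lem}
\begin{proof}
Choose $k\in I$ for which $M=e_k/\sqrt k$ is largest. Then $e_i\le M\sqrt i$ for all $i\in I\cup\{0\}$, and $|e|\le N^{3/2}M$. Let $i$ be the predecessor of $k$ in $S\cup\{0\}$. In a flag of type $(S,e)$ we have
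\[
s(V_k/V_i)=-\frac{e_k-e_i}{k-i}\le-\frac M{\sqrt k+\sqrt i}.
\]

Suppose $k=\max S$. By \eqref{eq:tail} the random bundle $V_k/V_i$ is negative with probability $1-O(q^{-M/(2\sqrt N)})$. When it is, $V_k$ is negative if and only if $V_i$ is. This gives the claim.

Otherwise let $j$ be the successor of $k$ in $S$. Then $s(V_j/V_k)\ge-M/(\sqrt j+\sqrt k)$, so
\[
t:=s(V_j/V_i)-s(V_k/V_i)\ge\frac{j-k}{j-i}\Big(\frac1{\sqrt k+\sqrt i}-\frac1{\sqrt k+\sqrt j}\Big)M.
\]
The coefficient of $M$ is positive. A flag of type $(S,e)$ is a flag of type $(S\setminus\{k\},e)$ together with a subbundle of $V_j/V_i$ of rank $k-i$ and degree $e_i-e_k$. Averaging over flags of the second type, with $\phi$ the indicator that $V_{\max S}$ is negative, we get
\[
p_S(e)-p_{S\setminus\{k\}}(e)=\EE\Big[\phi\cdot\frac{\nu_{e_k-e_i}(V_j/V_i)-\bar\nu}{\bar\nu}\Big].
\]
Since $V_j/V_i$ is a random bundle, this is $O(q^{-t/4})$ by Lemma \ref{lem:sub}.
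\end{proof}

Put $\delta_I(e)=\sum_{S\subset I}(-1)^{|I\setminus S|}p_S(e)$, so that $p_I(e)=\sum_{S\subset I}\delta_S(e|_S)$. Pairing $S$ with $S\setminus\{k\}$, for the $k$ given by Lemma \ref{lem:forget}, we find $\delta_I(e)=O(q^{-\varepsilon|e|})$. Hence the series
\[
F=\sum_{S\subset\{1,\ldots,N\}}\ \sum_{e\in\ZZ_{\ge0}^S}\delta_S(e)\prod_{k\in S}(1-y_k)y_k^{e_k}
\]
belongs to $\cR$, and $F_\varnothing=1$. If we set $y_k=1$ for $k\notin I$, only the terms with $S\subset I$ survive, and they add up to $\sum_{e}p_I(e)\prod_{k\in I}(1-y_k)y_k^{e_k}$. So Proposition \ref{prop:terms} and \eqref{eq:Jw} say that
\[
\Omega^-_\mu=w_\mu F_\mu G_\mu
\]
for every $\mu$ with at most $N$ rows. In other words, $\Omega^-/\Omega_g\equiv\langle FG\rangle$ modulo $T^{N+1}$. As $N$ is arbitrary, Lemma \ref{lem:bracket} yields

\begin{cor}\label{cor:compare}
For every curve, $\log\Omega^--\log\Omega_g\in TR[[T]]$.
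\end{cor}

\section{Polynomiality and the count of bundles}\label{sec:main}
For the next statement $q$ and $\alpha$ are variables again.

\begin{prop}\label{prop:poly}
Each $H_{g,r}$ is a Laurent polynomial in $q,z,\alpha$ with integer coefficients.
\end{prop}
\begin{proof}
We recall the localization formula on the Hilbert scheme $X$ of $r$ points in $\CC^2$, see \cite[\S3]{Hai}. The variety $X$ is smooth, and it is projective over $(\CC^2)^r/S_r$. Let the two-dimensional torus act on the coordinates of $\CC^2$ with characters $z,q$. The fixed points are indexed by partitions $\mu$ of $r$. At $\mu$ the cotangent space has weights $z^{a+1}q^{-l}$ and $z^{-a}q^{l+1}$ for $\square\in\mu$, and $\cO(1)$ has weight $\prod_\square z^aq^l$. For an equivariant vector bundle $\mathcal V$ we have
\[
\sum_i(-1)^i\operatorname{ch}H^i(X,\mathcal V)=\sum_{|\mu|=r}\frac{\operatorname{ch}\mathcal V|_\mu}{\prod_\square(1-z^{a+1}q^{-l})(1-z^{-a}q^{l+1})}.
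\]
Each $H^i(X,\mathcal V)$ is a finitely generated module over the coordinate ring of $(\CC^2)^r/S_r$, hence over that of $\CC^r/S_r\times\CC^r/S_r$. So the left hand side is a Laurent polynomial divided by $\prod_{j=1}^r(1-z^j)(1-q^j)$.

Now
\[
w_\mu=\prod_{\square\in\mu}\frac{(-z^aq^l)^{g-1}\prod_i\alpha_i(1-\alpha_i^{-1}z^{a+1}q^{-l})(1-\alpha_i^{-1}z^{-a}q^{l+1})}{(1-z^{a+1}q^{-l})(1-z^{-a}q^{l+1})}.
\]
Thus $\sum_{|\mu|=r}w_\mu$ is a $\ZZ[\alpha^{\pm1}]$-linear combination of the above sums for the bundles $\cO(g-1)\otimes\bigwedge^{j_1}T^*X\otimes\cdots\otimes\bigwedge^{j_g}T^*X$. It follows that the coefficients of $\Omega_g$ lie in the ring obtained from $\QQ[q^{\pm1},z^{\pm1},\alpha^{\pm1}]$ by inverting all $1-z^j$ and $1-q^j$. This ring is preserved by the $\psi_d$, so it contains $H_{g,r}$.

It remains to exclude poles along $z=\xi$ and $q=\xi$ for roots of unity $\xi$. A pole along $z=\xi$ would persist for generic $(q,\alpha)$ in the open set \eqref{eq:domain}, contrary to Proposition \ref{prop:nopoles}. Transposing $\mu$ exchanges $q$ and $z$ in $w_\mu$. So $H_{g,r}$ is symmetric in $q,z$ and has no pole along $q=\xi$ either.

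The coefficients are integers because each $w_\mu$ expands in $\ZZ[\alpha^{\pm1}]((q))[[z]]$, and $\pLog$ preserves integrality of coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a curve $C$, with any choice of $\alpha_1,\ldots,\alpha_g$, put
\[
D_r(C;z)=\sum_{d\ge0}A^-_{r,d}(C)z^d-\frac{H_{g,r}(q,z,\alpha)}{1-z}.
\]
For $C_n$ we use the parameters $(q^n,\alpha^n)$. By Proposition \ref{prop:KS} and the definition of $H_{g,r}$, the coefficient of $T^r$ in $\log\Omega^--\log\Omega_g$ is
\[
\sum_{n|r}\frac{D_{r/n}(C_n;z^n)}{n(q^n-1)}.
\]
It lies in $R$ by Corollary \ref{cor:compare}. Induction on $r$, for all curves at once, gives $D_r(C;z)\in R$. So the Taylor coefficients of $D_r$ tend to zero, which by Proposition \ref{prop:poly} means that
\[
\lim_{d\to\infty}A^-_{r,d}(C)=H_{g,r}(q,1,\alpha).
\]

Consecutive Harder--Narasimhan slopes of an indecomposable bundle differ by at most $2g-2$, since otherwise the filtration splits by Serre duality. Hence $A^-_{r,d}(C)=A_{r,-d}(C)$ for large $d$. Tensoring with a line bundle of positive degree shows that $A_{r,d}(C)$ is periodic in $d$. A periodic sequence with a limit is constant, so
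\[
A_{r,d}(C)=H_{g,r}(q,1,\alpha)\qquad\text{for all }d\in\ZZ.
\]

This holds for every curve and every choice of the $\alpha_i$. To restate it as an identity of polynomials, multiply together the images of $A_{g,r,d}-H_{g,r}|_{z=1}$ under the group generated by the permutations and the substitutions $\alpha_i\to q\alpha_i^{-1}$. The product is invariant and vanishes for every curve, so it is zero by the uniqueness in the definition of $A_{g,r,d}$. Hence one of the factors is zero, and so is $A_{g,r,d}-H_{g,r}|_{z=1}$.
\end{proof}

\end{document}
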